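# Calogero-Moser systems of type E are not Hitchin systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the elliptic Calogero-Moser systems of types $E_6$, $E_7$, $E_8$, on an elliptic curve with transcendental $j$-invariant, are not Hitchin systems for any reductive group, on any base curve, with poles of any order. They are not even direct factors of such systems. We also show that they have no Seiberg-Witten curve attached to an exceptional Lie algebra, and that their Liouville tori are not isogenous, over the field of Hamiltonians, to Jacobians or to Prym varieties of double covers.

## 1. Introduction

Let $\mathcal R$ be a simply laced root system of rank $r$ in a complex vector space $\mathfrak h$, with Weyl group $W$, and let $\Sigma$ be an elliptic curve. The elliptic Calogero-Moser system is the integrable system with Hamiltonian

$$CM=p\cdot p+m\sum_{\alpha\in\mathcal R}\wp(\alpha(x)).\tag{1.1}$$

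In type $A$ it is a Hitchin system for $SL(r+1)$ on $\Sigma$, with one pole [K, GN, DW]. Donagi [Do] drew attention to the lack of such a description for other root systems. Hurtubise and Markman [HM] found one in which the structure group is not reductive. Three questions arise from their paper:

- Can a reductive group be used after all?
- Why do the known Lax matrices [dP1, BCS] lie in large matrix algebras, rather than in the Lie algebra of $\mathcal R$?
- Are the compactified level sets Jacobians or Prym varieties, as in type $A$?

The usual objection to a reductive group is the absence of a coadjoint orbit of dimension $2r$. This does not settle the first question, since one may change both the group and the curve. Indeed Argyres, Chalykh and Lü [ACL] interpret the Inozemtsev system, which contains the remaining classical types, as a Hitchin system for $SL(2r)$ on a sphere with four punctures.

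We show that no such change succeeds in type $E$. The terms in the following statement are defined in sections 2 and 3. A *spectral model* is a family of cameral curves with a Seiberg-Witten differential.

**Theorem (1.2).** *Let $\mathcal R$ be of type $E_6$, $E_7$ or $E_8$, let $m\ne0$, and let $j(\Sigma)$ be transcendental.*

1. *The system (1.1) is not a Hitchin system, nor a direct factor of one, for any reductive group and any curve. Outer twists, parahoric structures and irregular poles are allowed.*
2. *If it has a spectral model of type $G$, then $G$ has a classical simple factor whose standard representation has dimension at least $27$, $56$, $240$ respectively. In particular it has no spectral model of type $\mathcal R$.*
3. *No abelian variety linearising its flows is isogenous, over the field of Hamiltonians, to the Jacobian of a curve or to the Prym variety of a double cover defined over that field.*

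The system (1.1) is the proposed Seiberg-Witten system of the gauge theory with a massive adjoint hypermultiplet [dP2]. Granting that identification, part 1 says that for gauge group $E_r$ this theory is not of class S. The theorem does not treat the countably many curves with algebraic $j$-invariant, nor the root systems $F_4$ and $G_2$.

For $m=0$ the system is the Hitchin system on $\Sigma$ of the simple group of type $\mathcal R$, so an obstruction must detect the coupling. The closest earlier obstruction we know is that of Moscrop [Mo], who uses the Hurwitz bound to test whether the polarised fibres at $m=0$ can be Jacobians. Degenerating a Weyl group cover to a graph, as we do below, is a method used in [ADFIO] for another purpose.

The proof lets $\Sigma$ degenerate. The Liouville tori then degenerate totally, and retain two features. A Galois group acts on their characters through $W$, and their periods have zeros or poles along certain hyperplanes $\alpha\cdot a=1$. For a classical group, the first feature requires more edges than the dual graph of the spectral curve can have. For an exceptional group, the second contradicts the residue theorem on a line where $r-1$ of the hyperplanes meet.

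Section 2 computes the degeneration. Section 3 extracts a spectral model from a Hitchin system, and section 4 collects facts on root systems. Sections 5 and 6 treat the classical and the exceptional groups. The hypotheses of (1.2) are in force throughout.

## 2. The Calogero-Moser system on a Tate curve

Roots have square length 2. They span a lattice $Q$ and a rational space $\mathfrak h_{\mathbb Q}$, which we identify with its dual. The phase space $X$ is the cotangent bundle of the open set in $\mathrm{Hom}(Q,\Sigma)$ where no root vanishes.

By [EFMV, §3.2], $CM$ lies in a Poisson commutative algebra $\mathcal A$ of regular functions on $X$. This algebra is freely generated by $r$ functions whose leading terms in $p$ are the basic invariants $P_1,\dots,P_r$ of $W$. Let $K$ be its field of fractions, and let $N$ be the generic level set, a smooth variety over $K$.

A derivation $\partial_v$ of $K$ gives a closed one-form $\omega_v=\partial_vp\cdot dx$ on $N$, the derivative being taken at fixed $x$. It is characterised by $\omega_v(X_h)=\partial_vh$, where $X_h$ is the Hamiltonian vector field of $h\in K$.

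**Definition (2.1).** A *linearisation* is an $r$-dimensional abelian variety $A$ over $K$, with a morphism $N_{\bar K}\to A_{\bar K}$ which identifies $H^0(A,\Omega^1)$ with the $K$-space of the forms $\omega_v$. We write $\omega_v$ for the forms on $A$ as well.

### 2.i. The Hamiltonians

Let $k=\bigcup_n\mathbb C((q^{1/n}))$. Since $j(\Sigma)$ is transcendental, some field isomorphism $\mathbb C\to k$ carries $\Sigma$ to the Tate curve $k^*/q^{\mathbb Z}$. All the assertions of (1.2) are algebraic, so from now on the ground field is $k$. A curve or abelian variety is *constant* if it is defined over $k$.

Let $e^\gamma$, $\gamma\in Q$, be the characters of $T=\mathrm{Hom}(Q,\mathbb G_m)$, so that $\gamma\cdot dx=d\log e^\gamma$. Rescaling $p$ only multiplies the symplectic form by a constant. After doing so, and making an affine change of $CM$, we have

$$CM=p\cdot p+U,\qquad U=-2\sum_\xi u(\xi),\qquad u(\xi)=\frac{\xi}{(1-\xi)^2}.\tag{2.2}$$

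Here $\xi$ runs over the monomials $q^ne^\alpha$ attached to the positive affine roots. The simple ones are $\xi_i=e^{\alpha_i}$ for $1\le i\le r$, and $\xi_0=qe^{\alpha_0}$, where $\alpha_0$ is the lowest root.

A point $\delta\in\mathfrak h_{\mathbb R}$ defines a multiplicative norm $\|\cdot\|_\delta$ on meromorphic functions on $T$, with $\|e^\gamma\|_\delta=|q|^{\gamma\cdot\delta}$. We extend it to polynomials in $p$ by taking the largest coefficient. Let $\Delta$ be the open alcove, where all $\|\xi_i\|_\delta<1$, and let $\mathcal U\subset T^{an}$ be the domain above it.

**Lemma (2.3).** *There are generators $H_j$ of $\mathcal A$, of the same degrees in $p$ as the $P_j$, which have norm 1 on $\Delta$ and on its open walls. On $\Delta$ the reduction of $H_j$ is $P_j(p)$. On the $i$-th wall it is $P_j(p^\perp+\frac s2\alpha_i)$, where $p^\perp$ is the part of $p$ orthogonal to $\alpha_i$, and*

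$$s^2=y^2-4u(\xi_i),\qquad y=\alpha_i\cdot p.\tag{2.4}$$

**Proof:** Expand a non-zero $H\in\mathcal A$ on $\mathcal U$ as $\sum h_\gamma(p)e^\gamma$. The equation $\{CM,H\}=0$ expresses $\sum2(\gamma\cdot p)h_\gamma e^\gamma$ as $\pm\{U,H\}$. Hence

$$\|H-h_0\|_\delta\le\|U\|_\delta\|H\|_\delta<\|H\|_\delta\qquad(\delta\in\Delta).$$

So $H\mapsto h_0$ is injective, and $\|H\|_\delta=\|h_0\|$ on $\Delta$. By continuity the same holds on the open walls.

Normalise $\|h_0\|=1$. For large $n$, the function $(1-\xi_i)^nH$ is analytic across the $i$-th wall, and has norm 1 on that wall and on $\Delta$. Only non-negative powers of $\xi_i$ can therefore survive in its reduction at a point of the wall. Thus the reduction $\bar H$ is a function of $p$ and $\xi_i$, equal to $\bar h_0$ at $\xi_i=0$.

The function $\bar H$ commutes with $p\cdot p-2u(\xi_i)$, so it is constant on the curves (2.4) with $p^\perp$ and $s$ fixed. For general $s$ such a curve is irreducible, with parametrisation

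$$\xi_i=\frac{\zeta(s+\zeta)}{1+s\zeta},\qquad y=\frac{s+2\zeta+s\zeta^2}{1-\zeta^2}.\tag{2.5}$$

At $\zeta=0$ and $\zeta=-s$ we have $\xi_i=0$, with $y=s$ and $y=-s$ respectively. Hence $\bar H=\bar h_0(p^\perp\pm\frac s2\alpha_i)$ for both signs, and $\bar h_0$ is $W$-invariant.

A subspace of $k^n$ has the same dimension as its reduction. Counting dimensions in degree at most $d$, we find that every invariant of degree at most $d$ occurs as some $\bar h_0$. Choose $H_j$ with $\bar h_0=P_j$. The same count shows that these generate $\mathcal A$. ∎

### 2.ii. The periods

Choose $a\in\mathfrak h\otimes\bar K$ with $P_j(a)=H_j$, so that $k(a)/K$ is Galois with group $W$. Give $k(a)$ the Gauss norm, and let $F$ be its completed algebraic closure. The residue field $\bar\kappa$ is an algebraic closure of $\mathbb C(\mathfrak h)$.

For $v\in\mathfrak h$, let $\partial_v$ be the constant vector field in the coordinates $a$. It acts coefficientwise on Puiseux series in $q$, so $|\partial_vc|\le|c|$ on $F$. We extend the notation $\omega_v$ by $F$-linearity.

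Dividing $c\in F^*$ by a constant of the same norm and reducing gives its *leading term* $[c]\in\bar\kappa^*/\mathbb C^*$. Put

$$Z_\alpha=\{a\in\mathfrak h:\alpha\cdot a=1\},$$

and extend the order of vanishing along $Z_\alpha$ to a valuation $\mathrm{ord}_\alpha$ of $\bar\kappa$.

Analytic spaces are taken in the sense of Berkovich. We use Raynaud's uniformisation (see [BR, §4]): an abelian variety $A$ over $F$ is the quotient, by the lattice $\Lambda=H_1(A^{an},\mathbb Z)$, of an extension of an abelian variety $A_0$ with good reduction by a torus. If $A_0=0$, then $\log|\chi(l)|$ is a non-degenerate pairing between the characters $\chi$ of the torus and the elements $l\in\Lambda$.

**Proposition (2.6).** *Let $A$ be a linearisation.*

1. *Over $F$ one has $A_0=0$. The characters, tensored with $\mathbb Q$, can be indexed linearly by $v\in\mathfrak h_{\mathbb Q}$ so that $\omega_v\equiv d\log\chi_v$. The congruence is modulo combinations of the $d\log\chi$ with coefficients of norm less than 1.*
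2. *For each root $\alpha$ there is an $l\in\Lambda$ with $\mathrm{ord}_\alpha[\chi_\alpha(l)]\neq0$.*

**Proof:** 1) By (2.3) and Hensel's lemma, $N$ has over $\mathcal U$ one sheet $p=p_w(x)$ for each $w\in W$, with $p_w\equiv wa$ and $\partial_vp_w\equiv wv$. Call the constant term of the Laurent series $\partial_vp_1$ the residue of $\omega_v$. The map from $v$ to this residue is congruent to the identity, so it is invertible.

The domain $\mathcal U$ is contractible, so the sheet $w=1$ lifts to the Raynaud extension and maps to $A_0$. An annulus maps into a single residue class of $A_0$, because its residue curves are rational. That class is an open polydisc, on which closed forms are exact. Restricting to annuli in translates of one-parameter subgroups, we see that a form coming from $A_0$ has residue zero. Thus $A_0=0$.

A character now pulls back to a unit on $\mathcal U$. It is therefore of the form $c\,e^\gamma(1+\epsilon)$ with $|\epsilon|<1$, and its logarithmic derivative has residue $\gamma$. This gives the indexing. On the sheet $w$ we then have $\chi_v=c\,e^{wv}(1+\epsilon)$.

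2) We follow $[c]$ around a loop. Take a $k$-point $x_0$ above the $i$-th open wall with $\xi_i(x_0)=1$, and a cocharacter $\gamma$ with $\alpha_i\cdot\gamma=1$. Restrict $N$ to the curve $x=x_0\gamma(\xi)$, where $|\xi-1|=1$ and $|\xi|$ is equal to or slightly less than 1.

By (2.3), the reduction of this finite cover over $|\xi|=1$ is a disjoint union of curves (2.4). There is one for each pair $\{w,s_iw\}$, with $s=\alpha_i\cdot wa$. Its points $\zeta=0$ and $\zeta=-s$ are the ends of the sheets $w$ and $s_iw$. On this curve $p=wa+\frac12(y-s)\alpha_i$, so by (2.5) the form $\omega_v$ reduces to

$$\Big(wv\cdot\gamma+\tfrac12(\alpha_i\cdot wv)\big(\tfrac sy-1\big)\Big)\frac{d\xi}{\xi}
=(wv\cdot\gamma)\frac{d\xi}{\xi}+(\alpha_i\cdot wv)\,d\log\frac{s}{s+\zeta}.$$

The function $s/(s+\zeta)$ equals 1 at $\zeta=0$, and has leading term $(1-s^{-2})^{-1}\xi^{-1}$ at $\zeta=-s$. Passing from the sheet $w$ to the sheet $s_iw$ therefore multiplies $[c]$ by

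$$\big(1-(\beta\cdot a)^{-2}\big)^{-\beta\cdot v},\qquad\beta=w^{-1}\alpha_i.\tag{2.7}$$

A reduced word for the translation by $\alpha$ in the affine Weyl group gives a closed loop through the sheets. The roots $\beta$ which occur are the linear parts of the positive affine roots separating $\Delta$ from its translate. Exactly two of them are $\pm\alpha$, and these have the same sign. The multiplier of $\chi_\alpha$ around the loop thus has order $\pm4$ along $Z_\alpha$. ∎

The factor (2.7) is the classical two-body phase shift. In gauge theory it comes from the one-loop term of the prepotential; compare [dP2].

## 3. Hitchin systems and spectral models

Let $C$ be a smooth projective constant curve and $D\subset C$ a finite set. Let $\mathcal G$ be a group scheme on $C-D$ which is a form of a connected reductive group $G$. Fix a faithful representation, and use its trace form to identify $\mathfrak g$ with $\mathfrak g^*$.

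A Higgs pair will be a vector bundle on $C$ with a $\mathcal G$-structure off $D$, together with a Higgs field $\phi$ having poles only on $D$. Let $V$ be the rational span of the cocharacters of a maximal torus of $G$. The semisimple part of $\phi$ is conjugate to a multivalued one-form $\lambda$ with coefficients in $V$, which we call its *eigenvalue*.

To cover the many versions of the theory at once, we retain only the following properties.

**Definition (3.1).** A *Hitchin system* is a smooth irreducible symplectic variety $M$, carrying a family of Higgs pairs, such that:

- **(H1)** At each point of $D$ the polar part of $\lambda$, that is, its terms $z^s\,dz/z$ with $s\le0$, is constant on $M$.
- **(H2)** Let $z$ be a coordinate centred at $z_0\notin D$, let $\eta$ be a Laurent polynomial in $z$, and let $\Phi$ be an invariant polynomial. The Hamiltonian vector field of $h=\mathrm{res}_{z_0}\,\eta\,\Phi(\phi/dz)\,dz$ reglues the bundle around $z_0$ by the cocycle $\eta\,d\Phi(\phi/dz)$, and leaves $\phi$ unchanged.
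- **(H3)** These functions $h$ generate a field of transcendence degree $\frac12\dim M$.

Property (H2) is the standard formula for the flows [HM, (3.6)], and (H3) is integrability. Property (H1) holds for simple poles with residues in fixed orbits [Ma], for their parahoric versions [BKV], and for irregular poles with fixed irregular type and residue orbit [BB].

We say that (1.1) is a *direct factor* of a Hitchin system $M$ if there are an algebraic Lagrangian fibration $X'\to B'$ and an étale symplectic map $M\to X\times X'$ such that the functions $h$ are rational functions on $\mathrm{Spec}\,\mathcal A\times B'$. When $X'$ is a point, we say that (1.1) *is* a Hitchin system.

Open subsets and étale covers of Hitchin systems again satisfy (3.1). The definition therefore includes birational identifications, passage to $X/W$, and fibrewise isogenies. A constant factor in the symplectic form can be absorbed into $\phi$.

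**Definition (3.2).** A *spectral model of type $G$* consists of:

- a linearisation $A$, a constant curve $C$, and a Galois cover $\tilde C\to C_K$ of smooth projective $K$-curves, with group $\Gamma$;
- an action of $\Gamma$ on the root datum of $G$, such that the subgroup acting through the Weyl group corresponds to a constant cover of $C$;
- a $\Gamma$-invariant meromorphic one-form $\lambda$ on $\tilde C$ with coefficients in $V$;
- an element $\iota\in V\otimes\mathrm{Mor}(\tilde C_{\bar K},A_{\bar K})$.

We require that

$$\partial_v\lambda=\iota^*\omega_v\tag{3.3}$$

for all $v$, and that these forms are not all zero. The derivative is taken at a fixed point of $C$.

Equation (3.3) is the defining property of a Seiberg-Witten differential [Do]. The curve $\tilde C$ need not be geometrically connected.

For a rational representation $V'$ of $\Gamma$, let $\mathcal P(V')=(V'\otimes\mathrm{Jac}\,\tilde C)^\Gamma$ be the Prym variety, defined up to isogeny over $K$. Its one-forms are the invariant holomorphic forms on $\tilde C$ with coefficients in $V'$. Let $V_\lambda\subset V$ be the intersection of the root hyperplanes containing $\lambda$.

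Call an abelian variety *small* if it is $K$-isogenous to the product of one of dimension at most $r$ and a constant one. Call the model *complete* if $\mathcal P(V_\lambda)$ is small. The next statement is a form of the usual abelianisation of Higgs pairs [Do2].

**Proposition (3.4).** *If (1.1) is a direct factor of a Hitchin system for a form of $G$, then it has a complete spectral model of type $G$.*

**Proof:** Let $K'$ be the function field of $\mathrm{Spec}\,\mathcal A\times B'$. The invariants of $\phi$ are defined over $K'$. The Galois conjugates of $\lambda$ over $K'(C)$ are therefore its translates by automorphisms of the root datum, with outer classes prescribed by $\mathcal G$. These automorphisms become unique if we ask them to preserve a positive system among the roots vanishing on $\lambda$. This defines $\tilde C$ and $\Gamma$ over $K'$.

Near a point $z=z_1$ off $D$, the form $\lambda$ is a sum of terms $c\,(z-z_1)^sdz$ with $s\ge0$. At a point of $D$ the value $z_1$ is constant, and by (H1) only terms with $s>-1$ vary. In both cases $\partial_v\lambda$ is holomorphic on $\tilde C$. It is thus a one-form on $\mathcal P=\mathcal P(V_\lambda)$.

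Over the generic point of $\tilde C$, the centre of the centraliser of the semisimple part of $\phi$ is canonically the span of $V_\lambda$. Its weight spaces extend to subbundles of the pulled back vector bundle. Take $z_0$ general. The cocycle in (H2) preserves the subbundle of weight $\nu$, and its trace there is the rank times $\eta\,\nu(d\Phi(\lambda/dz))$.

The weights span $V_\lambda^*$. A suitable combination of the determinants of these subbundles therefore gives a rational map $\psi$ from the geometric generic fibre of $M$ to $\mathcal P$, such that, up to a fixed non-zero rational factor,

$$(\psi^*\theta)(X_h)=\mathrm{res}_{z_0}\ \eta\,d\Phi(\lambda/dz)\cdot\theta\tag{3.5}$$

for every one-form $\theta$ on $\mathcal P$. For $\theta=\partial_v\lambda$ the right side is $\partial_vh$. By (H3), $\psi^*\partial_v\lambda=\omega_v$.

For any $\theta$, the left side of (3.5) is linear in $dh$, so it equals $\partial_vh$ for some $v$. The gradients $d\Phi(\lambda/dz)$ span $V_\lambda$, and so $\theta=\partial_v\lambda$. Thus $v\mapsto\partial_v\lambda$ is an isomorphism onto the one-forms of $\mathcal P$.

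Sum $\psi$ over the fibres of $M\to X\times X'$, and specialise to a general $k$-point of $B'$, with fibre $N'$. We obtain a rational map $N\times N'\to\mathcal P$ over $\bar K$. It is a morphism, and on each component it is a sum of maps from the two factors.

Let $A'$ be the abelian subvariety generated by the differences of points in the image of a component of $N'$. The forms vanishing on $A'$ are exactly the $\partial_v\lambda$ with $v$ tangent to $\mathrm{Spec}\,\mathcal A$. Moreover $A'$ is the image of a constant Albanese variety under a homomorphism whose differential is defined over $K$. This homomorphism is then defined over $K$, and $A'$ is constant.

So $A=\mathcal P/A'$ is a linearisation, and $\mathcal P$ is small. A rational multiple of the Abel-Jacobi map, followed by the projection to $A$, gives $\iota$. ∎

## 4. Three lemmas on root systems

**Lemma (4.1).** *The $W$-orbit of a non-zero vector has at least $27$, $56$, $240$ elements, for $r=6,7,8$. If $w$ is a Coxeter element of a subsystem $A_4$, then every $W$-orbit of lines in $\mathfrak h_{\mathbb Q}$ contains at least 16 lines moved by $w$.*

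**Proof:** The stabiliser of a non-zero vector is a proper parabolic subgroup. The indices of these subgroups give the first bound. They also show that an orbit of lines has $n\ge27$, $28$, $120$ elements.

By irreducibility, the orthogonal projections onto these lines add up to the scalar $n/r$. The trace of this sum on the span of the $A_4$ is $4n/r\ge16$. Each line contributes at most 1, and a line fixed by $w$ contributes 0. ∎

Embed $\mathfrak h_{\mathbb Q}$ in the standard way in the rational span $V_8$ of the roots of $E_8$. The roots orthogonal to $\mathfrak h$ form a system $\mathcal R^\perp$ of type $A_2$, $A_1$ or $\emptyset$. Recall that the pointwise stabiliser of a set of vectors in a Weyl group is generated by the reflections it contains.

**Lemma (4.2).** *Let $\sigma:\mathfrak h_{\mathbb Q}\to V_8$ be linear and injective. Suppose that for each $w\in W$ there is a $\gamma\in W(E_8)$ with $\sigma w=\gamma\sigma$. Then $\sigma$ is a rational multiple of the restriction of an element of $W(E_8)$.*

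**Proof:** The group of all such $\gamma$ maps onto $W$. It acts through a solvable group on $(\mathrm{im}\,\sigma)^\perp$, which has dimension at most 2. Now $W$ has a perfect subgroup of index 2. So the pointwise stabiliser of $(\mathrm{im}\,\sigma)^\perp$ has order at least $|W|/2$.

This stabiliser is a parabolic subgroup of rank at most $r$, and its order forces it to be of type $E_r$. After composing with an element of $W(E_8)$, we may therefore assume that $\mathrm{im}\,\sigma=\mathfrak h_{\mathbb Q}$.

Then $\sigma$ conjugates $W$ into $\mathrm{Aut}\,\mathcal R=\pm W$, whose reflections are those of $W$. So $\sigma$ is a similarity which permutes the root lines, and is a rational multiple of an element of $\pm W$. ∎

Delete one simple root of $\mathcal R$, so that the remaining ones $\beta_1,\dots,\beta_{r-1}$ generate a system $\mathcal R_0$ of type

$$A_4+A_1,\qquad A_4+A_2,\qquad A_4+A_2+A_1\qquad(r=6,7,8).$$

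In Bourbaki's numbering one deletes $\alpha_3$, $\alpha_5$, $\alpha_4$ respectively. Let $\beta_1,\dots,\beta_4$ be the chain $A_4$, and let $\varpi\in\mathfrak h_{\mathbb Q}$ be a non-zero vector orthogonal to $\mathcal R_0$. By a *triple* we mean one of

$$(\beta_1,\beta_3,\beta_j),\qquad(\beta_1,\beta_4,\beta_j),\qquad(\beta_2,\beta_4,\beta_j),\qquad j\ge5.$$

Each triple consists of mutually orthogonal roots.

**Lemma (4.3).**

1. *The roots of $E_8$ orthogonal to $\varpi$ are those of $\mathcal R_0\cup\mathcal R^\perp$.*
2. *All the triples, and their cyclic permutations, are conjugate under $W$.*
3. *Suppose that $g\in W(E_8)$ fixes the sum of the members of every triple, or that it fixes the differences of the members of every triple. Then $g$ fixes $\mathfrak h$ pointwise.*

**Proof:** 1) The union has type $A_4+A_2+A_1$. Its determinant 30 is square-free, so it spans the whole sublattice of $E_8$ orthogonal to $\varpi$.

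2) The group $W(A_4)$ is transitive on ordered pairs of orthogonal roots of the $A_4$. The roots of $\mathcal R$ orthogonal to the $A_4$ form an irreducible system, of type $A_1$, $A_2$ or $A_4$. So the triples are conjugate. One of them consists of alternate nodes of a subdiagram $A_5$, and $W(A_5)$ permutes these cyclically.

3) Let $\beta$ be a root of $E_8$ orthogonal to the vectors in question, and put $n_i=\beta\cdot\beta_i$. In both cases $n_1=n_2$ and $n_3=n_4$. If $n_1\ne0$ then $\beta=\pm(\beta_1+\beta_2)$, for which $n_3\ne n_4$. So $n_1=n_2=0$, and by symmetry $n_3=n_4=0$. Then every $n_j$ vanishes.

Thus $\beta$ lies in the $A_4$ orthogonal to $\beta_1,\dots,\beta_4$, and is orthogonal there to the remaining $\beta_j$. These conditions define $\mathcal R^\perp$. Hence $g\in W(\mathcal R^\perp)$. ∎

## 5. The classical groups

We use the structure of analytic curves [BPR]. Removing a suitable finite set of vertices from a smooth projective curve over $F$ leaves open discs and finitely many open annuli. The annuli are the edges of a graph, the skeleton, onto which the curve retracts. At each vertex the slopes of an invertible function add up to zero. The Abel-Jacobi map identifies the first homology of the skeleton with that of the analytic Jacobian [BR].

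In this section $\tilde C$ is any smooth projective curve over $K$ with an action of a finite group $\Gamma$, and $V$ is any rational representation of $\Gamma$, with an invariant Euclidean product. We take a linearisation $A$ and an element $\iota\in V\otimes\mathrm{Mor}(\tilde C_{\bar K},A_{\bar K})$. We assume that the pull-backs by $\iota$ of the forms in $H^0(A,\Omega^1)$ are defined over $K$, are $\Gamma$-invariant, and are not all zero.

For $v\in\mathfrak h_{\mathbb Q}$ put $f_v=\chi_v\circ\iota$. This is a multivalued section of $V\otimes\mathcal O^*$ on $\tilde C_F^{an}$, whose branches differ by constants. On an oriented annulus $e$ it has a slope $n_e(v)\in V$, the exponent of its dominant monomial. By (2.6), this slope is the reduction of the residue of $\iota^*\omega_v$ on $e$.

Let $\mathcal D$ be the group of isometric automorphisms of $F$ over $K$. Its action on $a$ gives a surjection $\mathcal D\to W$. Choose a skeleton $\mathcal S$ stable under $\Gamma$ and $\mathcal D$. The slopes define a map

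$$n:\mathfrak h_{\mathbb Q}\to\mathcal X=H_1(\mathcal S,V)^\Gamma,\qquad n(v)=\sum_en_e(v)\,e.$$

Their description as residues shows that $n$ is $\mathcal D$-equivariant.

**Lemma (5.1).** *The map $n$ is injective, and $v\mapsto\iota_*n(v)$ is an isomorphism from $\mathfrak h_{\mathbb Q}$ to $\Lambda\otimes\mathbb Q$.*

Here $\iota_*$ includes the contraction of the two factors $V$.

**Proof:** If $n=0$, all the $|f_v|$ are locally constant. Since the $|\chi_v|$ separate the points of $\Lambda$, the $f_v$ are then single-valued, hence locally constant. This contradicts the assumption on $\iota$. As $\mathfrak h_{\mathbb Q}$ is irreducible, $n$ is injective. For $v\neq0$ we therefore have

$$\log|\chi_v(\iota_*n(v))|=\pm\sum_e\mathrm{length}(e)\;n_e(v)\cdot n_e(v)\ne0.\qquad∎$$

The next argument is an equivariant version of the bound $3g-3$ for the number of edges of a stable graph.

**Proposition (5.2).** *If $\Gamma$ permutes a basis of $V$ up to sign, then $\mathcal P(V)$ is not small.*

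**Proof:** Suppose that it is small. We have $\mathcal X=H_1(\mathcal P(V)^{an},\mathbb Q)$, and $\mathcal D$ acts trivially on the homology of a constant factor. By (5.1), $\mathcal X$ is then the sum of $n(\mathfrak h_{\mathbb Q})$ and a trivial representation.

The group $\mathcal D$ acts on $\mathcal S$ and on $a$ through a finite quotient. In this quotient choose $\tau$, of order a power of 5, mapping to the element $w$ of (4.1). The fixed space $\mathcal X^\tau$ has codimension 4.

The invariant chains $C_1(\mathcal S,V)^\Gamma$ have a basis, up to sign, indexed by certain $\Gamma$-orbits of pairs (edge, basis line of $V$). The same holds for $C_0(\mathcal S,V)^\Gamma$, with vertices in place of edges. Thus $\mathcal X$ is the solution space of a linear system in which each variable occurs in at most two equations. The element $\tau$ permutes the variables and the equations, up to scalars.

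We simplify this system. Delete the variables which vanish on $\mathcal X$, and the equations which become empty. The equations with two variables link the variables into chains and cycles. Replace each chain or cycle by one variable, and delete its equations. Each variable still occurs in at most two equations. These steps are compatible with $\tau$, and we repeat them until every equation has at least three variables.

The restrictions of the non-zero variables to $n(\mathfrak h_{\mathbb Q})$ give a non-empty $W$-stable set of lines of linear forms. The simplification does not change this set. By (4.1), $\tau$ moves at least 16 of the remaining variables.

Give each variable or equation the weight $1-1/d$, where $d$ is the size of its $\tau$-orbit. Since $\tau$ has odd order and the coefficients are rational, the spaces of variables and of equations are permutation representations. Their total weights $w_1$, $w_0$ are the dimensions of their non-trivial parts.

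Again because the order is odd, the stabiliser of a variable fixes each equation containing it. So an equation weighs no more than any of its variables, which gives $3w_0\le2w_1$. We conclude that

$$4=\mathrm{codim}\,\mathcal X^\tau\ge w_1-w_0\ge\frac{w_1}3\ge\frac13\cdot\frac45\cdot16>4,$$

a contradiction. ∎

Part 3 of Theorem (1.2) follows. Take $\Gamma$ of order 1 or 2 and $V$ the sign character, and obtain $\iota$ from the Abel-Jacobi map and the supposed isogeny.

## 6. The exceptional groups

Fix a spectral model, not necessarily complete.

### 6.i. The moving branch points

Choose a semistable model of $C$ over the valuation ring of $k$, with smooth components. We arrange that the constant branch points of $\tilde C$ specialise to distinct smooth points, and that the other branch points specialise to points not defined over $\mathbb C$.

To achieve this, expand a non-constant branch point in a constant local coordinate as $z=\sum c_sq^s$. If $c_{s_0}$ is the first coefficient outside $\mathbb C$, add the component corresponding to the disc of radius $|q|^{s_0}$ about $\sum_{s<s_0}c_sq^s$.

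A residue disc of $C_F^{an}$ at a point not defined over $\mathbb C$ will be called *moving*. Extend the skeleton of $C$ into the moving discs, so as to separate the branch points there. The residue characteristic is zero, so over each remaining disc or annulus the cover is given by extracting roots. The inverse image of this graph is therefore a skeleton of $\tilde C$.

**Lemma (6.1).** *The slopes $n_e$ vanish on all edges above a moving disc.*

**Proof:** A constant rational function $z$, non-constant on the relevant component, is a coordinate on the disc. The edge is an annulus with coordinate $(z-z_0)^{1/d}$, where the reduction of $z_0$ is not in $\mathbb C$. Choose $v\in\mathfrak h_{\mathbb Q}$ with $|\partial_vz_0|=1$, and a circle $|z-z_0|=\varrho<1$ in the annulus.

Let $\lambda_j$ be the coefficient of $(z-z_0)^{-j}dz$ in $\lambda$. By (2.6) and (3.3), the function $\partial_v\lambda/d\log(z-z_0)$ has norm at most 1. So for $j\ge1$

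$$|\partial_v\lambda_{j+1}+j\lambda_j\,\partial_vz_0|\le\varrho^j,$$

and hence

$$|\lambda_j|\varrho^{-j}\le\max\big(1,\ |\lambda_{j+1}|\varrho^{-j-1}\big).$$

Since $|\lambda_j|\varrho^{-j}\to0$, descending induction gives $|\lambda_1|\le\varrho$. For every $v'\in\mathfrak h_{\mathbb Q}$, the residue of $\partial_{v'}\lambda$ is $d\cdot\partial_{v'}\lambda_1$, which reduces to zero. ∎

### 6.ii. The components of the special fibre

Let $Y$ be a component of the special fibre of the model of $C$, and let $z$ be as above. Descend the data to $\mathbb C((t))$, where $t$ is a sufficiently high root of $q$. The completion of the function field of $\tilde C$ above $Y$ is then $\mathcal E((t))$, where $\mathcal E$ is a Galois $\Gamma$-algebra over $\mathbb C(Y\times\mathfrak h/W)$. We take the coefficient field to contain $z$ and the $H_j$, so that the derivations act coefficientwise.

Let $S$ be the normalisation of $Y\times\mathfrak h$ in the pull-back of $\mathcal E$. It is a normal complex variety, possibly disconnected. The group $\Gamma\times W$ acts on it, and $S/\Gamma=Y\times\mathfrak h$.

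Let $\bar\lambda/dz$ be the coefficient of $t^0$ in $\lambda/dz$. Let $\bar f_v$ be the reduction of $f_v$, scaled to have norm 1 at each vertex above $Y$. By (2.6) and (3.3),

$$\partial_v\bar\lambda=d\log\bar f_v,\tag{6.2}$$

where $d$ is taken along $Y$.

The function $\bar f_v$ is defined up to constants on the geometric components of the generic fibre of $S\to\mathfrak h$. By averaging, we choose it in $V\otimes\mathbb C(S)^*$, linear in $v$ and equivariant under $\Gamma\times W$. By (6.1), its zeros and poles lie above divisors of two kinds only: $Y\times Z$ with $Z\subset\mathfrak h$, and $\{y\}\times\mathfrak h$ with $y$ a node.

Now let $y$ be any point of $Y$, with local parameter $z$, and let $\tilde y$ be a prime divisor of $S$ above $\{y\}\times\mathfrak h$. Put

$$\sigma_{\tilde y}(v)=\mathrm{ord}_{\tilde y}\bar f_v\,/\,\mathrm{ord}_{\tilde y}z\ \in V.$$

The group $\Gamma$ is transitive on these divisors. So for each $w\in W$ some $(\gamma,w)$ preserves $\tilde y$, and then

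$$\sigma_{\tilde y}\,w=\gamma\,\sigma_{\tilde y}.\tag{6.3}$$

Hence $\sigma_{\tilde y}$ is zero or injective. In the second case we call $y$ a *leg* of $Y$. By (5.1) and (6.1), some component has a leg.

For a leg $y$, pair the leading coefficient of $\bar f_v$ with the slope of $\bar f_{v'}$:

$$L_y(v,v')=\sigma_{\tilde y}(v')\cdot\big(z^{-\sigma_{\tilde y}(v)}\bar f_v\big)\big|_{\tilde y}.$$

This is $\Gamma$-invariant, so it lies in $\mathbb Q\otimes\mathbb C(\mathfrak h)^*$. It is also $W$-equivariant.

The stabiliser in $W$ of a root $\alpha$ has type $A_5$, $D_6$ or $E_7$. It has rank $r-1$, so it fixes only the multiples of $\alpha$. Since $W$ is transitive on the roots, there is a number $b_y\in\mathbb Q$ such that

$$\mathrm{ord}_\alpha L_y(\alpha,v)=b_y\;\alpha\cdot v\qquad\text{for all }\alpha\text{ and }v.\tag{6.4}$$

**Proposition (6.5).** *For some component $Y$, the sum $\sum_yb_y$ over its legs is non-zero.*

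**Proof:** By (6.1), the cycle $n(v')$ is supported on the annuli above the nodes. At each vertex take the scaled branch of $f_v$ which reduces to $\bar f_v$. The branches at the two ends of an annulus differ by a constant. The node has an equation $zz'=c$ with $c\in k$, so the leading term of this constant is the ratio of the leading coefficients of $\bar f_v$ at the two ends.

The multiplier of $f_v$ along a cycle is the product of these constants. An end with ramification index $d$ occurs in $n(v')$ with coefficient $d\,\sigma_{\tilde y}(v')$, and the indices above $y$ add up to $|\Gamma|$. Up to an overall inversion, therefore,

$$[\chi_v(\iota_*n(v'))]=\prod_Y\prod_yL_y(v,v')^{|\Gamma|}.$$

By (5.1), the classes $\iota_*n(v')$ span $\Lambda\otimes\mathbb Q$. The assertion now follows from (2.6), part 2, and (6.4). ∎

Pulling $S$, $\bar\lambda$ and $\bar f$ back to a ramified cover of $Y$ preserves the properties above, and multiplies $\sum b_y$ by the degree. We may thus assume that $z$ vanishes simply along every $\tilde y$.

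**Lemma (6.6).** *Let $s\in S$ lie above $(y,a_0)$. Near $s$,*

$$\bar\lambda=\pi(z)\,dz+\rho\,\frac{dz}z,$$

*where $\pi$ is a constant combination of $z^{-2},z^{-3},\dots$ and $\rho$ is regular at $s$. On each $\tilde y$ through $s$ one has $\rho=\sigma_{\tilde y}(a)+c_{\tilde y}$, where $c_{\tilde y}$ is a constant orthogonal to the image of $\sigma_{\tilde y}$. The stabiliser $\Gamma_s$ fixes $\rho(s)$.*

**Proof:** Consider a prime divisor of $S$ whose image in $Y\times\mathfrak h$ does not lie over a point of $Y$. Some $\partial_v$ is transverse to this image. Normalise orders so that the equation of the image has order 1. If $\bar\lambda$ had negative order, $\partial_v\bar\lambda$ would have order less than $-1$. This is impossible for the logarithmic derivative (6.2). So near $s$ the only poles of $\bar\lambda$ lie on $z=0$.

Suppose that $z^n\bar\lambda/dz$ is regular at $s$, with $n\ge2$. By (6.2), its restriction to each $\tilde y$ through $s$ is killed by every $\partial_v$. That restriction is therefore constant, and equal to the value at $s$. After subtracting this value we may divide by $z$, since $S$ is normal. Iterating gives the decomposition.

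The decomposition is unique, so it is preserved by $\Gamma_s$. Taking residues in (6.2) gives the formula for $\rho$. Finally, the elements $\gamma$ of (6.3) fix $c_{\tilde y}$. The linear form $c_{\tilde y}\cdot\sigma_{\tilde y}(v)$ is thus $W$-invariant, and so it is zero. ∎

### 6.iii. The residue theorem on a line

**Proposition (6.7).** *If $V=V_8$ and $\Gamma$ acts through $W(E_8)$, then $\sum_yb_y=0$ for every $Y$.*

**Proof:** Assume that $Y$ has a leg. Consider the line

$$\ell=\{a\in\mathfrak h:\ \beta_1\cdot a=\dots=\beta_{r-1}\cdot a=1\},$$

which has direction $\varpi$. Choose a general point $a_0\in\ell$, and a component $Y_0$ of the inverse image of $Y\times\{a_0\}$ in $S$. We will show that the slopes at all the points of $Y_0$ are proportional, and then sum them.

*Step 1: the stabilisers.* Let $s\in Y_0$ lie above a leg $y$, on a divisor $\tilde y$. By (6.3) and (4.2), $\sigma_{\tilde y}$ is a multiple of some $g\in W(E_8)$.

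As $a_0$ is general, a root orthogonal to $\rho(s)=\sigma_{\tilde y}(a_0)+c_{\tilde y}$ is orthogonal to $g\varpi$. By (4.3) it lies in $g\mathcal R_0$ or in $g\mathcal R^\perp$. The first case cannot occur, because a root of $\mathcal R_0$ takes on $\ell$ a non-zero value, namely its height.

By (6.6), $\Gamma_s$ therefore fixes the image of $\sigma_{\tilde y}$ pointwise. The group $\Gamma_s$ is transitive on the divisors $\tilde y$ through $s$, so they all have the same slope. We write it as

$$\sigma_s=\epsilon_s\,g_s|_{\mathfrak h},\qquad\epsilon_s\in\mathbb Q^*,\quad g_s\in W(E_8).$$

*Step 2: the orders along the hyperplanes.* For a root $\beta$ and a prime divisor $\tilde Z\subset S$ above $Y\times Z_\beta$, let $\mu(\tilde Z)\in V$ be the order of $\bar f_\beta$ along $\tilde Z$, divided by the ramification index. If $\beta=\beta_j$ and $s\in\tilde Z$, we claim that

$$\mu(\tilde Z)\cdot\sigma_s(v)=b_y\;\beta_j\cdot v.\tag{6.8}$$

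By Step 1, $\sigma_s(v)\cdot\bar f_{\beta_j}$ is $\Gamma_s$-invariant. A power of it thus descends to the smooth germ of $Y\times\mathfrak h$ at $(y,a_0)$. In view of its divisor, it is there the product of a power of $z$, a function of $a$, and a unit. By (6.4), both sides of (6.8) compute the order of that function of $a$ along $Z_{\beta_j}$.

*Step 3: the triples.* Let $\Theta$ be a triple, or a $W$-conjugate of one. Let $S_\Theta$ be a component of the inverse image of $Y\times\bigcap_{\beta\in\Theta}Z_\beta$, and let $I\subset\Gamma$ be its pointwise stabiliser.

For $\beta\in\Theta$, choose $\tilde Z\supset S_\Theta$ above $Y\times Z_\beta$, and let $\mu_\beta$ be the orthogonal projection of $\mu(\tilde Z)$ to $V^I$. This does not depend on the choice. Indeed, at a general point of $S_\Theta$, the group $I$ is transitive on the branches above the smooth divisor $Y\times Z_\beta$.

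Let $\mathsf G$ be the Gram matrix of the three vectors $\mu_\beta$. It does not depend on $S_\Theta$, since $\Gamma$ is transitive on these components. By equivariance, it is unchanged when $\Theta$ is moved by $W$. By (4.3), part 2, it is therefore the same for all triples, and it is invariant under cyclic permutations. Being also symmetric, it has $(1,1,1)$ as an eigenvector, and acts as a scalar on the vectors of sum zero.

*Step 4: the slopes agree.* For each triple choose $S_\Theta\supset Y_0$. For $s\in Y_0$ above a leg $y$ we have $I\subset\Gamma_s$, so (6.8) gives

$$g_s^{-1}\mu_\beta=\theta_s\,\beta+\nu_{\beta,s},\qquad\theta_s=b_y/\epsilon_s,\qquad\nu_{\beta,s}\in\mathfrak h^\perp.$$

The Gram matrix of the three vectors $\nu_{\beta,s}$ is $\mathsf G-2\theta_s^2\,\mathrm{Id}$. It is positive semidefinite, and it is singular because $\dim\mathfrak h^\perp\le2$. So $2\theta_s^2$ is the least eigenvalue of $\mathsf G$, whatever $s$ may be.

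If this eigenvalue is zero, then every $b_y$ vanishes and we are done. Otherwise, since $-1\in W(E_8)$, we may change the signs of $\epsilon_s$ and $g_s$ so that $\theta_s=\theta\ne0$ for all $s$.

Let $(u_\beta)$ be an eigenvector of $\mathsf G$ for the least eigenvalue. Then $\sum u_\beta\nu_{\beta,s}=0$, so

$$\theta\,g_s\Big(\sum_{\beta\in\Theta}u_\beta\,\beta\Big)=\sum_{\beta\in\Theta}u_\beta\,\mu_\beta,$$

and the right side does not depend on $s$. By Step 3, this applies either to the sum of every triple, or to the differences within every triple. By (4.3), part 3, all the $g_s$ restrict to the same map $g$ on $\mathfrak h$. Thus

$$\sigma_s=(b_y/\theta)\,g.\tag{6.9}$$

*Step 5: the sum of the residues.* Restrict $\bar\lambda$ to the normalisation of $Y_0$. By (6.6), its residue at a point with ramification index $d$ over $Y$ is $d\,(\sigma_{\tilde y}(a_0)+c_{\tilde y})$. These residues add up to zero.

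The form $\bar\lambda$ has finitely many polar divisors, so only finitely many affine functions of $a_0$ can arise as such a sum. As $a_0$ is general, the one that occurs vanishes identically on $\ell$. Its derivative in the direction $\varpi$ is, by (6.9),

$$\deg(Y_0/Y)\,\Big(\sum_yb_y\Big)\,\theta^{-1}g\varpi .$$

Hence $\sum_yb_y=0$. ∎

### 6.iv. Proof of the theorem

Part 3 was proved in section 5.

For part 2, take a spectral model of type $G$. Replace $C$ by a constant cover, so that $\Gamma$ acts through the Weyl group. Then $V$ splits into trivial lines and the spaces $V_i$ of the simple factors. The forms $\partial_v\lambda$ have a non-zero component in some summand, and that summand gives a spectral model by itself.

This model has a leg, so the summand has dimension at least $r\ge6$. It is therefore not central, and not of type $G_2$, $F_4$ or $D_4$. If it had type $E_6$, $E_7$ or $E_8$, we could embed it in $V_8$, and (6.5) would contradict (6.7). So it belongs to a classical factor.

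Pull back the weights of the standard representation of that factor by $\sigma_{\tilde y}$, for a leg $y$. By (6.3) we obtain a $W$-stable set containing a non-zero vector. Lemma (4.1) gives the bound on the dimension.

For part 1, suppose that (1.1) is a direct factor of a Hitchin system. By (3.4) it has a complete spectral model. Choose a classical factor $V_i$ as above, and replace the original group $\Gamma$ by the stabiliser of this factor. By Frobenius reciprocity, $\mathcal P(V_\lambda\cap V_i)$ is an isogeny factor of the original Prym variety, so it is small.

In types $B$, $C$ and $D$, the rank being at least 6, the group $\Gamma$ acts by signed permutations of the coordinates. The space $V_\lambda\cap V_i$ has a basis of vectors with disjoint supports and non-zero entries $\pm1$, and $\Gamma$ permutes this basis up to sign.

In type $A$ the same holds after adding the line spanned by $(1,\dots,1)$. The group $\Gamma$ acts on this line through outer automorphisms, so its Prym variety is constant, and the sum is still small.

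In every case we contradict Proposition (5.2). ∎

**Remark.** The argument shows where the known Hitchin systems escape. For $m=0$ the factors (2.7) are absent, and (6.5) fails. For the classical root systems, $W$ has an orbit of only $r$ or $r+1$ lines, and the count in (5.2) gives no contradiction. In type $A$ with $r\geq2$, moreover, the stabiliser of a root has rank $r-2$, so the argument for (6.4) does not apply.
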